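\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}

\begin{document}

\title{Radial spectrum and large separation of strange quark stars\\ admixed with dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the radial modes of a strange star that contains a core or a halo of condensed or fermionic dark matter. The two fluids move independently, and the metric perturbations are kept. We prove that i) the squared frequencies stay within a bounded distance of those of two explicit, equally spaced series, one for each fluid, with no exception at avoided crossings, and ii) at fixed quark radius and enclosed mass, dark matter strictly lowers the large separation of the quark series. The second statement holds for any bag constant and any dark matter fraction, provided that the dark sound speed does not exceed $1/\sqrt3$ or that the dark core is sufficiently concentrated. Its sign is opposite to the one found earlier with a single effective fluid. The size of the drop bounds the mass of a concentrated core, whatever its equation of state, with a constant that is optimal in weak fields.
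\end{abstract}

\maketitle

\section{Introduction}

Most of the matter in the Universe is dark, and the particles that make it up have not been identified. If these particles interact among themselves \cite{spergel}, dark matter (DM) can behave as a fluid, and cold bosons can form a Bose-Einstein condensate \cite{colpi,li}. A compact star may trap such a fluid, either as a core or as a halo reaching beyond the visible surface.

Strange stars \cite{witten} are a convenient place to look for this effect, since in the simplest model their sound speed is a known constant. The basic seismic diagnostic is the large separation, the spacing of consecutive overtones. For one fluid it tends to the inverse of the time that sound takes to cross the stellar diameter \cite{tassoul}.

Panotopoulos and Lopes \cite{PL} computed 20 radial modes of a strange star of given mass and radius, without DM and with two admixtures of a condensate. They found that DM increases the large separation, and proposed this as a probe of the DM content. Their calculation perturbs the total pressure, so the mixture oscillates as one fluid.

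Fluids coupled only by gravity have independent displacements, and numerical work shows two families of modes \cite{comer,leung}. The pulsation equations for several fluids were obtained in \cite{kain}, their variational structure in \cite{caballero}, and the discreteness of the spectrum and a criterion for zero modes in \cite{chen}. Admixed quark stars were studied numerically in \cite{jimenez,zhen}. Most recently, avoided crossings were followed in \cite{gondek}, and it was observed in \cite{saha}, for the nine lowest modes of one star, that the overtones of either family hardly change when the other fluid is held rigid. As far as we know, these works neither give a law for the overtones with a controlled error nor decide in which direction DM moves the large separation.

Here we address both questions in the full two-fluid theory. Section two describes the matter and section three the equilibrium and its perturbations. Section four contains the theorems and their proofs, and section five our conclusions. We set $G=c=1$. No equation is integrated numerically, and all numbers are either quoted or evaluated from closed formulas.

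\section{Equation of state}

For quark matter ($i=s$) and for DM ($i=\chi$) we write
\be
w_i=\epsilon_i+P_i,\quad c_i^2=\frac{dP_i}{d\epsilon_i},\quad
h_i=\int_0^{P_i}\frac{dP_i}{w_i},
\en
and we call $h_i$ the enthalpy. Quark matter obeys the MIT bag model \cite{bag}, $P_s=(\epsilon_s-4B)/3$, so that $c_s^2=1/3$ and
\be\label{bag}
P_s=B(e^{4h_s}-1),\qquad \epsilon_s=B(3e^{4h_s}+1).
\en

For DM we assume only that $d\epsilon_\chi/dh_\chi>0$ for $h_\chi>0$, and that for some index $p\ge1$ the ratio $\epsilon_\chi/h_\chi^{\,p}$ is smooth and positive on $h_\chi\ge0$. The same is then true of $w_\chi/h_\chi^{\,p}$ and of $c_\chi^2/h_\chi$.

The condensate $P_\chi=K\epsilon_\chi^2$ of \cite{li,PL} has $p=1$, with
\be\label{bec}
1+K\epsilon_\chi=e^{h_\chi/2},\qquad c_\chi^2=2K\epsilon_\chi .
\en
It is the dilute limit of the relativistic condensate with quartic repulsion \cite{colpi}, which also has $p=1$ and obeys
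\be\label{csw}
P_\chi=\frac{(e^{2h_\chi}-1)^2}{16K},\qquad
c_\chi^2=\frac{e^{2h_\chi}-1}{3e^{2h_\chi}-1}<\frac13 .
\en
A free Fermi gas has $p=3/2$ and again $c_\chi^2<1/3$.

\section{Radial oscillations}

\subsection{Hydrostatic equilibrium}

The metric is
\be
ds^2=-N^2dt^2+a^2dr^2+r^2d\Omega^2 ,
\en
with $N=e^\Phi\to1$ at infinity and $a=(1-2m/r)^{-1/2}$. Symbols without a fluid label denote totals. The two-fluid Tolman-Oppenheimer-Volkoff equations are
\be\label{tov}
\begin{gathered}
m_i'=4\pi r^2\epsilon_i,\qquad h_i'=-\Phi',\\
\Phi'=a^2\,\frac{m+4\pi r^3P}{r^2},
\end{gathered}
\en
and they imply $(\ln aN)'=4\pi ra^2w$.

We consider regular stars in which both fluids start at the center and end at finite radii $R_s=R$ and $R_\chi$. The DM is a core if $R_\chi\le R$ and a halo otherwise. We put
\be
M_i=m_i(R),\quad M=m(R),\quad b_R=\sqrt{1-2M/R}.
\en
For a core $M$ is the total mass. For a halo it is the mass inside the quark surface. Since $aN$ increases to one, $N(R)\le b_R$, with equality only for a core.

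Near the center $\epsilon_i$, $a$ and $N$ are smooth functions of $r^2$ \cite{rendall}. We call a function \emph{regular} if it is Lipschitz apart from a possible jump at $r=R$. Because $p\ge1$, the functions $\epsilon_i$, $w_i$, $a'$ and $\Phi''$ are regular.

The coordinate sound speed, the acoustic radius and the associated spacing of each fluid are
\be\label{tau}
v_i=\frac{Nc_i}{a},\qquad \tau_i=\int_0^{R_i}\frac{dr}{v_i},\qquad
\Delta_i=\frac1{2\tau_i}.
\en

\subsection{Equations for the perturbations}

Let fluid $i$ be displaced by $\xi_i(r)e^{i\omega t}$, and define
\be
\rho_i=r^2aNw_i,\quad y_i=\rho_i\xi_i,\quad g_i=4\pi ra^2w_i ,
\en
all of them zero outside that fluid. With $Y=y_s+y_\chi$, the $tr$ and $rr$ Einstein equations give the Eulerian perturbations
\be
\frac{\delta a}{a}=-\frac{4\pi aY}{rN},\qquad
\delta\Phi'=\sum_i g_i\,\delta h_i-VY,
\en
where $V=4\pi a(1+2r\Phi')/(r^2N)$. The equilibrium number density is proportional to $Nw_i$. Particle conservation and the Euler equation therefore read
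\be\label{pert}
\begin{gathered}
\delta h_i=-\frac{c_i^2}{\rho_i}\,(y_i'-g_iY),\\
\omega^2\frac{a^2}{N^2}\,\xi_i=(\delta h_i+\delta\Phi)' .
\end{gathered}
\en
These are the equations of \cite{kain} in other variables. At the quark surface the Lagrangian pressure perturbation vanishes, that is $\delta h_s=\Phi'\xi_s$. At the center and at the dark surface the energy must be finite \cite{caballero,chen}.

Equations~(\ref{pert}) and the condition at $R$ follow by varying $Q-\omega^2I$, where
\begin{align}
Q={}&\sum_i\int\frac{c_i^2}{\rho_i}(y_i'-g_iY)^2dr-\int VY^2dr\nonumber\\
&+\frac{\Phi'y_s^2}{\rho_s}\bigg|_{R},\\
I={}&\sum_i\int\frac{a^2y_i^2}{N^2\rho_i}\,dr .
\end{align}
In terms of $z_i=ay_i/(N\sqrt{\rho_i})$, the kinetic form $I$ is the squared norm $\|z\|^2$ of $\mathcal H=L^2(0,R)\oplus L^2(0,R_\chi)$. We introduce
\be
\begin{gathered}
\Theta_i=N^{3/2}a^{-1/2}e^{-\int_0^rg_i\,dr},\qquad
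\theta_i=r\sqrt{w_i}\,\Theta_i,\\
\beta_i=\theta_i'/\theta_i,\qquad A_iz_i=v_i(z_i'+\beta_iz_i),\\
\gamma=4\pi ra^2\sqrt{w_sw_\chi}.
\end{gathered}
\en
Then, with $j$ denoting the other fluid,
\be\label{Q}
\begin{split}
Q[z]={}&\sum_i\|A_iz_i-v_i\gamma z_j\|^2-\langle z,Uz\rangle\\
&+\frac{\Phi'N^2}{a^2}\,z_s^2\bigg|_R ,
\end{split}
\en
where the matrix $U_{il}=4\pi N^2(1+2r\Phi')\sqrt{w_iw_l}$ is bounded.

The finite-energy domain $\mathcal D$ consists of the $z\in\mathcal H$ with $A_iz_i\in L^2$. On it
\be\label{ends}
\theta_iz_i=O(r^{3/2})\ \ (r\to0),\quad \theta_\chi z_\chi\to0\ \ (r\to R_\chi).
\en
Indeed, the Cauchy-Schwarz inequality applied to $(\theta_iz_i)'=(\theta_i/v_i)A_iz_i$ shows that $\theta_iz_i$ has limits at these ends, and gives the rate. The limits vanish because $\theta_i^{-2}$ is not integrable there. The last term of (\ref{Q}) is controlled by the usual trace inequality, so $Q$ is closed and bounded below on $\mathcal D$. Its eigenvalues are the squared frequencies $\omega_0^2\le\omega_1^2\le\cdots$, counted with multiplicity.

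\section{Analytical results}

\subsection{The two series of modes}

\begin{theorem}\label{th1}
Let $\Omega_0\le\Omega_1\le\cdots$ be the list obtained by merging the two series
\be\label{series}
2\pi\Delta_s\,(n+1),\qquad 2\pi\Delta_\chi\Big(n+\frac54+\frac p2\Big),
\en
where $n=0,1,2,\dots$. There is a constant $C$, depending on the star, such that
\be\label{law}
|\omega_k^2-\Omega_k^2|\le C\quad\text{for all }k .
\en
Moreover, if $k$ is large and $\omega_k$ lies at a distance $d>0$ from the series of fluid $i$, that fluid carries at most a fraction $C/(\omega_kd^2)$ of the kinetic energy of the mode.
\end{theorem}

Thus the high frequencies $\nu=\omega/2\pi$ of a strange star with condensed DM are
\be\label{freq}
\begin{split}
\nu_n^{s}&=(n+1)\,\Delta_s+O(1/n),\\
\nu_n^{\chi}&=(n+\tfrac74)\,\Delta_\chi+O(1/n),
\end{split}
\en
and no mode is missing or left over. The DM fraction need not be small, and the two sound speeds may cross. For a pure star the second series is absent.

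The difficulty is that the coupling in (\ref{Q}) contains a derivative, so a direct estimate allows shifts as large as the spacing itself. We remove it with a near-identity transformation, as in normal-form theory, chosen here to be exactly antisymmetric. The treatment of each single fluid then uses the classical Liouville transformation, applied to relativistic stars for instance in \cite{makino}. Below, $C$ may change from line to line.

\emph{Step 1: removing the coupling.} Write $\gamma=FG$, with
\be
F=\sqrt{w_\chi}/r,\qquad G=4\pi r^2a^2\sqrt{w_s},
\en
and define
\be
J_s(r)=\int_0^rGz_s\,dr,\qquad J_\chi(r)=\int_r^\infty Fz_\chi\,dr .
\en
By the Cauchy-Schwarz inequality,
\be\label{J}
|J_s|\le Cr^{5/2}\|z\|,\qquad |J_\chi|\le Cr^{-1/2}\|z\| .
\en
The operator $Sz=(-GJ_\chi,\,FJ_s)$ is therefore bounded on $\mathcal H$. Exchanging the order of integration gives $S^*=-S$. Hence $1+S$ is invertible, and $Z=(1+S)z$ obeys
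\be\label{norm}
\|Z\|^2=\|z\|^2+\|Sz\|^2 .
\en
The derivatives of $J_s$ and $J_\chi$ cancel the coupling terms, leaving
\be
A_iZ_i-v_i\gamma Z_j=A_iz_i+E_i ,
\en
where
\be
\begin{split}
E_s&=-v_s\big[(G'+\beta_sG)J_\chi+\gamma FJ_s\big],\\
E_\chi&=v_\chi\big[(F'+\beta_\chi F)J_s+\gamma GJ_\chi\big].
\end{split}
\en
These remainders have the form
\be
e_i\equiv\frac{v_iE_i}{\theta_i}=\frac{H_i}{r}J_s+L_iJ_\chi ,
\en
with
\be
\begin{gathered}
H_s=-\frac{4\pi a^2v_s^2w_\chi}{\Theta_s},\qquad
L_\chi=\frac{v_\chi^2G^2}{r^2\Theta_\chi},\\
L_s=-\frac{4\pi a^2v_s^2}{\Theta_s}
\Big[3+r\big(\ln a^2w_s\Theta_s\big)'\Big],\\
H_\chi=\frac{v_\chi^2}{r\Theta_\chi}\big(\ln w_\chi\Theta_\chi\big)' .
\end{gathered}
\en
All four coefficients are regular. For $H_\chi$ this follows from $v_\chi^2w_\chi'/w_\chi=-(N/a)^2(1+c_\chi^2)\Phi'$ and from the fact that $\Phi'$ and $\Theta_\chi'$ are odd at the center.

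We have $\theta_i\le Cr$, and also $\theta_i/v_i\le Cr$ because $p\ge1$. With (\ref{J}) this gives
\be
\|E_i\|+\|\theta_ie_i'\|\le C\|z\| ,
\en
the derivative being taken on either side of $R$. The one-sided values of $e_i$ at $R$ obey the same bound. We now integrate $\langle A_iz_i,E_i\rangle=\int(\theta_iz_i)'e_i\,dr$ by parts. By (\ref{ends}), boundary terms arise only at $R$. Put
\be
\|z\|_R^2=\|z\|^2+z_s(R)^2+z_\chi(R)^2,
\en
where the last term is included only for a halo. Since $Z_s(R)=z_s(R)+O(\|z\|)$, we obtain
\be\label{step1}
\Big|Q[(1+S)z]-\sum_i\|A_iz_i\|^2\Big|\le C\|z\|_R^2 .
\en

The same formulas show that $S$ maps $\mathcal H$ boundedly into $\mathcal D$, so $1+S$ is a bijection of $\mathcal D$. Let $\mathcal L$ be the operator of any closed semibounded form with domain $\mathcal D$. For a large constant $c_0$ the operator $(\mathcal L+c_0)^{1/2}S$ is bounded, and taking its adjoint gives
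\be\label{dual}
\|Sz\|\le C\|(\mathcal L+c_0)^{-1/2}z\| .
\en

\emph{Step 2: a solvable model.} For each fluid set $x=\int_0^rdr/v_i$ and $u=\sqrt{v_i}\,z_i$, and let a dot denote $d/dx$. Then $\|z_i\|^2=\int u^2dx$ and
\be
\|A_iz_i\|^2=\int_0^{\tau_i}(\dot u+Wu)^2dx,\quad W=v_i\beta_i-\frac{v_i'}2 .
\en
We compare $W$ with
\be
\hat W=\kappa(\cot\kappa x-q_i\tan\kappa x),\qquad\kappa=\frac{\pi}{2\tau_i},
\en
where $q_s=0$ and $q_\chi=p-1/2$. At the center both functions equal $1/x$ plus a smooth odd function.

At the dark surface put $\sigma=R_\chi-r$. Then
\be
v_\chi=\sqrt\sigma\,\eta(\sigma),\qquad \tau_\chi-x=2\sqrt\sigma/\tilde\eta(\sigma),
\en
where $\eta$ and $\tilde\eta$ have Lipschitz derivatives and $\eta(0)=\tilde\eta(0)>0$. Also $\beta_\chi+p/(2\sigma)$ is Lipschitz. Consequently both $W$ and $\hat W$ equal $-q_\chi\eta(0)/(2\sqrt\sigma)$ plus $\sqrt\sigma$ times a Lipschitz function of $\sigma$.

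The difference $\varpi=W-\hat W$ is thus Lipschitz in $x$, apart from a jump at $r=R$, and it vanishes wherever $\hat W$ is singular. Replacing $W$ by $\hat W$ changes the integral by $\int(2\varpi\hat W+\varpi^2-\dot\varpi)u^2dx$ and by a multiple of $z_i(R)^2$. The bracket is bounded. With $\hat Q=\sum_i\int(\dot u+\hat Wu)^2dx$, Eq.~(\ref{step1}) becomes
\be\label{step2}
\big|Q[(1+S)z]-\hat Q[z]\big|\le C_1\|z\|_R^2 .
\en

For each fluid the operator of $\hat Q$ has the P\"oschl-Teller potential
\be
\kappa^2\Big[\frac2{\sin^2\kappa x}+\frac{q_i(q_i+1)}{\cos^2\kappa x}-(1+q_i)^2\Big].
\en
Put $p_s=-1/2$ and $p_\chi=p$. In terms of Jacobi polynomials, the functions
\be
\phi_n\propto\sin^2\kappa x\,(\cos\kappa x)^{p_i+1/2}P_n^{(3/2,\,p_i)}(\cos2\kappa x)
\en
are eigenfunctions obeying the natural boundary conditions of $\hat Q$, with eigenvalues
\be
\lambda_n=\frac{\pi^2}{\tau_i^2}\Big(n+\frac54+\frac{p_i}2\Big)^2-\kappa^2(1+q_i)^2 .
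\en
They are complete. Since both Jacobi parameters are at least $-1/2$, the normalized $\phi_n$ are bounded uniformly in $n$ and $x$ (Sec.~7.32 of \cite{szego}). Up to constants, the $\lambda_n$ are the squares of (\ref{series}).

\emph{Step 3: the terms at the surface.} Add $\alpha u(x_0)^2$ to the form of one fluid, with $\alpha$ in a bounded interval. A new eigenvalue $\lambda$ that is not one of the $\lambda_n$ must satisfy
\be
1+\alpha\sum_n\frac{\phi_n(x_0)^2}{\lambda_n-\lambda}=0 .
\en
If $\lambda$ is large and at distance at least $D$ from every $\lambda_n$, the sum is at most $C(D^{-1}+\lambda^{-1/2}\ln\lambda)$ in modulus. For a large fixed $D$ the equation then has no such solution. The eigenvalues are continuous in $\alpha$, so for large $n$ the $n$th one stays within $D$ of $\lambda_n$. It follows that the forms $Q_\pm=\hat Q\pm C_1\|z\|_R^2$ have eigenvalues $\lambda_k^\pm=\Omega_k^2+O(1)$.

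\emph{Step 4: counting the modes.} Take $k$ so large that $\lambda_k^\pm>0$. If $z$ is in the span of the first $k+1$ eigenvectors of $Q_+$, Eqs.~(\ref{norm}) and (\ref{step2}) give $Q[Z]\le\lambda_k^+\|Z\|^2$. By the min-max principle $\omega_k^2\le\lambda_k^+$.

If instead $z\in\mathcal D$ is orthogonal to the first $k$ eigenvectors of $Q_-$, then $Q[Z]\ge\lambda_k^-\|z\|^2$, while (\ref{norm}) and (\ref{dual}) give $\|Z\|^2\le(1+C/\lambda_k^-)\|z\|^2$. These $Z$ form a subspace of codimension $k$ in $\mathcal D$. Hence $\omega_k^2\ge\lambda_k^--C$, which proves (\ref{law}).

\emph{Step 5: the energy of each fluid.} Let $Z=(1+S)z$ be a normalized mode of large frequency $\omega$. Since $Sz=(1+S)^{-1}SZ$, Eq.~(\ref{dual}) gives $\|Sz\|\le C/\omega$. The trace inequality $\|z\|_R^2\le C(1+\hat Q[z]^{1/2})$ and (\ref{step2}) give $\|z\|_R^2\le C\omega$.

Let $\phi$ be the normalized model mode of fluid $i$ that corresponds to the term $\Omega$ of its series. Then $\|\phi\|_R\le C$ and $\|S\phi\|\le C/\Omega$. We test the mode equation against $(1+S)\phi$ and use the polarized form of (\ref{step2}), which yields
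\be
|\Omega^2-\omega^2|\,|\langle z,\phi\rangle|\le C\big(\sqrt\omega+\omega/\Omega\big).
\en
Summing $|\langle z,\phi\rangle|^2$ over the series gives $\|z_i\|^2\le C/(\omega d^2)$. Finally $\|Z_i\|\le\|z_i\|+C/\omega$, and the proof is complete. \hfill$\square$

Two known spectra provide checks. The monopole modes of a condensate in a harmonic trap have $\omega^2\propto(n+7/4)^2-9/16$ \cite{stringari}, in agreement with the offset in (\ref{freq}). For the ten frequencies of the pure star tabulated in \cite{PL}, the quantity $(4.191\,{\rm kHz})^2(n+1)^2-\nu_n^2$ stays between 12 and 14 kHz$^2$ from $n=0$ to $n=19$.

\subsection{The large separation at fixed mass and radius}

By (\ref{tau}), DM enters $\Delta_s$ only through the background metric. We compare the admixed star with a \emph{reference star}, namely a pure strange star with the same $M$ and $R$, which we assume to exist. Its bag constant is whatever these two values require. If there are several such stars we take the one of lowest central enthalpy. Its quantities carry the subscript $0$, and we define
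\be
R_*=\Big(\frac{3M}{4\pi\epsilon_0(0)}\Big)^{1/3}<R .
\en

\begin{theorem}\label{th2}
Suppose that at least one of the following holds on $0\le r\le R$:

(a) $c_\chi^2\le1/3$ wherever DM is present;

(b) $m_\chi(r)/M_\chi\ge m_0(r)/M$.

\noindent Then
\be\label{sign}
\Delta_s<\Delta_0,\qquad B\le(1-M_\chi/M)B_0 ,
\en
and
\be\label{drop}
\frac1{\Delta_s}-\frac1{\Delta_0}\ge\frac{4\sqrt3}{b_R}\int_0^R\Big(m_\chi-\frac{M_\chi}{M}m_0\Big)\frac{dr}{r}.
\en
Every core with $R_\chi<R_*$ satisfies (b), and its mass obeys
\be\label{mass}
M_\chi\le\frac{\sqrt{1-2M/R}}{4\sqrt3\,\ln(R_*/R_\chi)}\Big(\frac1{\Delta_s}-\frac1{\Delta_0}\Big).
\en
\end{theorem}

Case (a) includes every core and halo of the relativistic condensate (\ref{csw}) or of free fermions. It includes (\ref{bec}) when $K\epsilon_\chi(0)\le1/6$. Case (b) places no limit on the sound speed. The ratio $R_*/R$ tends to one for light stars, and it is about $0.7$ for the maximum-mass star of \cite{witten}.

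We first need to know how the metric responds when mass is moved inwards. Results of this kind go back to Buchdahl \cite{buchdahl} and to Kovetz, who compared central pressures (see Sec.~1.6 of \cite{thesis}). The comparison with a uniform star is in \cite{martin}. We use the following pointwise version.

\begin{lemma}\label{lem}
Let a second regular static star, marked by a tilde, have radius $R$, nonnegative density and pressure, and $\tilde m\le m$ on $[0,R]$. Then
\be\label{grav}
\Phi'\ge\tilde\Phi'+(m-\tilde m)/r^2 .
\en
If $\tilde M<M$, then $P>\tilde P$ at the center and wherever $m=\tilde m$. If the second star is a pure strange star, then also
\be\label{conc}
m_s(r)\ge\frac{M_s}{\tilde M}\,\tilde m(r),\qquad \frac{B}{\tilde B}\le\frac{M_s}{\tilde M}.
\en
\end{lemma}

\emph{Proof.} Put $b=1/a$ and
\be\label{psi}
\psi=b(1+r\Phi')=\frac{1-m/r+4\pi r^2P}{\sqrt{1-2m/r}} .
\en
In the derivative of $\psi$ the density cancels, and (\ref{tov}) gives
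\be
r\psi'=4\psi-2b-\frac{1+\psi^2}{b}.
\en
For $\delta\psi=\psi-\tilde\psi$ this implies
\be
\begin{split}
r\,\delta\psi'={}&\Big(4-\frac{\psi+\tilde\psi}{b}\Big)\delta\psi\\
&+(\tilde b-b)\Big(2-\frac{1+\tilde\psi^2}{b\tilde b}\Big).
\end{split}
\en
The second line is not positive, because $b\le\tilde b\le1$ and $\tilde\psi\ge\tilde b$. The coefficient in the first line is $2+O(r^2)$. Integrating inwards, we find $\delta\psi(r)\ge c\,r^2\delta\psi(R)$ with some $c>0$.

The last expression in (\ref{psi}) increases with $m/r$ and with $P$. So $\delta\psi(R)\ge0$, strictly if $\tilde M<M$. The claims about the pressure follow from (\ref{psi}) and from $\psi=1+4\pi r^2P(0)+O(r^4)$. Furthermore,
\be\label{log}
r(\Phi'-\tilde\Phi')\ge\frac{\tilde\psi}{\tilde b}\Big(\frac{\tilde b}{b}-1\Big)\ge\ln\frac{\tilde b}{b}\ge\frac{m-\tilde m}{r},
\en
which is (\ref{grav}).

For a pure second star, both quark enthalpies vanish at $R$, so (\ref{grav}) gives $h_s\ge\tilde h$. By (\ref{bag}), $(\ln\epsilon_s)'=-12\Phi'/(3+e^{-4h_s})$. Hence $\epsilon_s/\tilde\epsilon$ does not increase with $r$, and neither does its weighted average $m_s/\tilde m$. This proves the first part of (\ref{conc}). The second follows because $\epsilon_s/\tilde\epsilon$ attains its minimum $B/\tilde B$ at $R$. \hfill$\square$

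\emph{Proof of Theorem~\ref{th2}.} The main task is to show that $m\ge m_0$. We use a first-contact argument, of the kind familiar from maximum principles.

For $t>0$, consider the pure strange star with central enthalpy $t$, and choose its bag constant $B_t$ so that its radius is $R$. This is possible because radii scale as $B^{-1/2}$ at fixed $t$. The function $m_t(r)/r^3$ is continuous in $t$ and $r$, up to $r=0$.

Since $m_t/r^3$ decreases outwards, $t\ge\int_0^Rm_t\,dr/r^2\ge M_t/2R$. Thus $M_t\to0$ as $t\to0$. The mean density is at least $4B_t$, so $B_t\to0$ too, and $m_t/r^3\to0$ uniformly. The reference star corresponds to the first value $t_0$ at which $M_t=M$, and $M_t<M$ for $t<t_0$.

For small $t$ the function $(m-m_t)/r^3$ is positive on $[0,R]$. Suppose that it first acquires a zero at some $t<t_0$, at a point $r_1$. Then $0\le r_1<R$ and $m\ge m_t$ everywhere, so Lemma~\ref{lem} applies.

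In case (a), contact implies $\epsilon(r_1)=\epsilon_t(r_1)$, while the lemma gives $P(r_1)>P_t(r_1)$. Therefore $w$ and $\Phi'/r=a^2(m/r^3+4\pi P)$ both exceed their values in the pure star at $r_1$, and by continuity nearby. Just beyond $r_1$ we then have
\be
\epsilon'=-\Big(3w_s+\frac{w_\chi}{c_\chi^2}\Big)\Phi'\le-3w\Phi'<-3w_t\Phi_t'=\epsilon_t' .
\en
This forces $m<m_t$ there, which is a contradiction.

In case (b), we first apply the argument just given to the reference star itself, which contains no DM. It shows that $m_0\ge m_t$, and (\ref{conc}) improves this to $m_0\ge(M/M_t)m_t$. Using (b) for the DM and (\ref{conc}) for the quarks, we get
\be
m\ge\frac{M_s}{M_t}m_t+\frac{M_\chi}{M}m_0\ge\frac{M}{M_t}\,m_t .
\en
Since $M>M_t$, there can be no contact.

Letting $t\to t_0$ gives $\delta m\equiv m-m_0\ge0$. Now (\ref{conc}) yields the bound on $B$, together with
\be\label{dm}
\delta m\ge m_\chi-(M_\chi/M)\,m_0 .
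\en
From (\ref{grav}), (\ref{log}) and $N(R)\le b_R=N_0(R)$,
\be
\ln\frac{a}{a_0}\ge\frac{\delta m}{r},\qquad
\ln\frac{N_0}{N}\ge\int_r^R\frac{\delta m}{r^2}\,dr .
\en
We insert these in (\ref{tau}), use $e^x\ge1+x$ and $a_0/N_0\ge1/b_R$, and exchange the order of integration. The result is
\be\label{dtau}
\tau_s-\tau_0\ge\frac{2\sqrt3}{b_R}\int_0^R\delta m\,\frac{dr}{r}\ge0 .
\en
With (\ref{dm}) this proves (\ref{drop}).

If $\tau_s=\tau_0$, the DM must be a core and the two stars must have the same $m$ and $\Phi$. Then $\epsilon-3P=4B+\epsilon_\chi-3P_\chi$ would be constant inside the star. This is impossible, because $\epsilon_\chi-3P_\chi$ vanishes at $R_\chi$ and is positive just inside. Hence $\Delta_s<\Delta_0$.

Finally, both densities decrease outwards, so on $[0,R]$ a core satisfies
\be
\frac{m_\chi}{M_\chi}\ge\min\Big(1,\frac{r^3}{R_\chi^3}\Big),\quad
\frac{m_0}{M}\le\min\Big(1,\frac{r^3}{R_*^3}\Big).
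\en
For $R_\chi<R_*$ this gives (b), and it bounds the integral in (\ref{drop}) from below by $M_\chi\ln(R_*/R_\chi)$. This is (\ref{mass}). \hfill$\square$

The constant $4\sqrt3$ in (\ref{drop}) cannot be improved. For a core, to first order in $m/r$,
\be
\frac{\tau_s}{\sqrt3}=R+M+2\int_0^R\frac{m}{r}\,dr ,
\en
and in this limit quark matter is uniform. Equation~(\ref{drop}) is then an equality at leading order.

Together the two theorems show that the $n$th quark frequency is shifted by
\be
\nu_n^s-\nu_n^{(0)}=-(n+1)(\Delta_0-\Delta_s)+O(1/n).
\en
The effect grows with the order of the mode, as found in \cite{PL}, but it is a decrease. As an example, take the star of that work, with $M=1.77M_\odot$, $R=10.94$ km and $\Delta_0\simeq4.19$ kHz. Any core with $5\%$ of the mass and $R_\chi\le R_*/2$ lowers the large separation by at least about 50 Hz.

\subsection{The two models of Ref.~\cite{PL}}

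The models of \cite{PL} have $(KB,f)=(1.01,0.09)$ and $(0.46,0.20)$, where $f=P_\chi(0)/P(0)$. Their DM is too stiff for case (a), so we treat them directly. We read the quoted $R$ as the radius of the quark surface and the quoted $M$ as the mass inside it.

For any DM we have $m\ge Mr^3/R^3$. Lemma~\ref{lem} therefore applies with the uniform Schwarzschild star, which exists since $M/R<4/9$ here. With $b_u=(1-2Mr^2/R^3)^{1/2}$, it gives
\be\label{hu}
a\ge\frac1{b_u},\qquad e^{h_s}\ge\frac{2b_R}{3b_R-b_u}.
\en
Since $N=N(R)e^{-h_s}$, integration of (\ref{tau}) yields
\be\label{ceil}
\Delta_s\le\frac{N(R)}{b_R}\,\frac{1}{2\sqrt3\,X_u},
\en
where
\be
X_u=\frac{4R\,\arctan\sqrt{\dfrac{(3b_R+1)(1-b_R)}{(3b_R-1)(1+b_R)}}}{\sqrt{(1-b_R^2)(9b_R^2-1)}} .
\en
For the star in question $b_R=0.7226$, $X_u=19.22$ km and $1/(2\sqrt3X_u)=4.503$ kHz.

It remains to bound $N(R)$. Put $\zeta=e^{h_s(0)}$, so that $\zeta\ge1.2375$ by (\ref{hu}). Put also $\mu=KBf/(1-f)$, which equals $0.0999$ and $0.115$ in the two models. Equations~(\ref{bag}) and (\ref{bec}) give
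\be\label{halo}
e^{h_\chi(0)-h_s(0)}=\Big[\zeta^{-1/2}+\sqrt{\mu(\zeta^3-\zeta^{-1})}\Big]^2 .
\en
The derivative of the bracket is at least $(3\sqrt\mu\,\zeta^2-1)/(2\zeta^{3/2})$, which is positive in this range. So (\ref{halo}) is at least $1.509$ in the first model and $1.568$ in the second.

Both numbers exceed one. The DM therefore forms a halo, and (\ref{halo}) equals $e^{h_\chi(R)}$. Since
\be
N(R)=N(R_\chi)\,e^{-h_\chi(R)}<e^{-h_\chi(R)},
\en
Eq.~(\ref{ceil}) gives the bounds in Table~\ref{tab}. They hold for every equilibrium with these values of $M$, $R$, $KB$ and $f$. Both lie below the value computed in \cite{PL} for the pure star, so the sign is reversed for these two models as well.

\begin{table}
\begin{tabular}{l|cc}
Model & One fluid \cite{PL} & Two fluids\\
 & $\nu_{19}-\nu_{18}$ & $\Delta_s$\\
\hline\hline
No DM & 4.19 & \\
First DM model & 4.28 & $<4.13$\\
Second DM model & 4.37 & $<3.98$
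\end{tabular}
\caption{Large separation in kHz for $M=1.77M_\odot$ and $R=10.94$ km. The last column follows from Eq.~(\ref{ceil}).}
\label{tab}
\end{table}

Two features of the earlier calculation act in the opposite direction. A single effective fluid has the squared sound speed $w/(3w_s+w_\chi/c_\chi^2)$, which exceeds $1/3$ wherever $c_\chi^2$ does. By Theorem~\ref{th1}, neither series of the two-fluid star is governed by that speed. In addition, matching to the vacuum metric at $R$ omits the redshift produced by the halo.

\section{Conclusions}

We have determined the high-order radial spectrum of strange stars admixed with DM in general relativity, with each fluid free to move. There are two main results. i) The spectrum consists of the two series (\ref{series}), with an error that decays as $1/n$ even at avoided crossings. ii) At given $M$ and $R$, the pure strange star has a larger quark separation than any admixed star whose DM has $c_\chi^2\le1/3$ or forms a sufficiently concentrated core. The product $R\Delta_0$ depends only on $M/R$, so this test needs no knowledge of the bag constant. A measured deficit, or the absence of one, limits the mass of a core of given radius through (\ref{mass}).

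These results have a limited scope in several respects. The constant in (\ref{law}) is not explicit, so we make no claim about the shift of the lowest modes. Theorem~\ref{th2} does not cover DM that is both stiff and extended, for which we have only the bound (\ref{ceil}). For a halo the comparison is made at fixed enclosed mass, not at fixed total mass. Finally, the test assumes the bag value $c_s^2=1/3$, and corrections to the quark equation of state would have to be controlled before a deficit could be attributed to DM.

\end{document}
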